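\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Kobayashi--Ochiai for families]{A Kobayashi--Ochiai theorem for families over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
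\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Let $X\to B$ be a family of $n$-dimensional varieties over a curve, with
general fiber $F$, and let $L$ be a relatively nef Cartier divisor of degree
$d>0$ on $F$. We prove that $K_{X/B}+(n+1)L-(L^{n+1}/d)F$ is
pseudo-effective. The coefficient of $F$ is optimal for every $n$ and $d$.
We deduce a sharp bound for the K-instability of a $\Q$-Fano variety in terms
of its index, and an improvement of the inequality $\delta\geq(n+1)\alpha/n$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

Let $f\colon X\to B$ be a \emph{family of relative dimension} $n\geq 1$, by
which we mean a surjective morphism with connected fibers from a smooth
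projective variety of dimension $n+1$ to a smooth projective curve. Let $F$ be
a general fiber, and let $L$ be an $f$-nef Cartier divisor with
$d:=L^n\cdot F>0$. The divisor $K_F+(n+1)L|_F$ is pseudo-effective. This is a
form of the theorem of Kobayashi and Ochiai \cite{KO}; see \cite{FujT, Ion} for
ample divisors and \cite{Hor} for nef and big ones. One can therefore ask for
the optimal statement on the total space: for which real numbers $c$ is
\[
K_{X/B}+(n+1)(L-cF)
\]
pseudo-effective?

The positivity theorems for relative adjoint bundles \cite{Vie, BP} give an
answer when $L-cF$ is nef, or more generally when it has a semipositive metric
that is mildly singular on $F$. If $L-cF$ is nef, then $c$ is at most the
\emph{normalized height}
\[
h(L):=\frac{L^{n+1}}{(n+1)d},
\]
and equality holds only in very special cases. On the other hand, Zhang's
inequality \cite{Zha, Gub} says that $L-h(L)F$ is pseudo-effective, but it
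gives no control on the singularities. Our main result is that the adjoint
divisor stays pseudo-effective up to $c=h(L)$, with no hypothesis on base loci.

\begin{theorem}[Main Theorem]\label{mainthm}
Let $f\colon X\to B$ be a family of relative dimension $n$, and let $L$ be an
$f$-nef Cartier divisor with $d=L^n\cdot F>0$. Then
\[
K_{X/B}+(n+1)L-\frac{L^{n+1}}{d}\,F
\]
is pseudo-effective.
\end{theorem}

The coefficient of $F$ cannot be improved in any dimension or degree.

\begin{example}\label{sharp_example}
\begin{enumerate}
\item If $X$ is a projective bundle over $B$ and $L$ is the tautological
divisor, then the class in Theorem \ref{mainthm} is zero.
\item If $n=1$, $X=F\times B$ and $L$ is pulled back from $F$, then the class
has degree zero on the curves $\{x\}\times B$.
\item Let $M$ be an ample divisor on an $(n-1)$-dimensional projective manifold
$Z$, where $n\geq 2$, and let $N$ be a very ample divisor on $B$. Set
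$X:=\pr_{Z\times B}(\sO\oplus\sO(M+N))$. The tautological divisor is
$L=E+M+N$, where $E$ is the negative section. We have $d=M^{n-1}$ and
$L^{n+1}=nd\deg N$, so the class equals $(n-1)E+K_Z+nM$. It has degree zero on
the sections of $f$ that lie over a point of $Z$ and avoid $E$. These sections
sweep out a dense subset of $X$.
\end{enumerate}
\end{example}

Theorem \ref{mainthm} bounds spaces of sections uniformly in $X$ and $B$. The
bound is attained by projective bundles over $\pr^1$.

\begin{corollary}\label{section_corollary}
In Theorem \ref{mainthm}, an irreducible family of sections $C$ of $f$ that
sweeps out a dense subset of $X$ has dimension at most
$(n+1)(L\cdot C)-L^{n+1}/d+n$.
\end{corollary}

We also obtain a version for one variety and one divisor on it. It uses the
following invariants.

\begin{definition}[{see \cite{FO, BJ} for (1)}]\label{ST_definition}
Let $L$ be a nef and big $\Q$-Cartier $\Q$-divisor on a normal projective
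variety $X$.
\begin{enumerate}
\item For a prime divisor $E$ on a resolution $\pi\colon Y\to X$, put
\begin{align*}
S_L(E)&:=\frac{1}{\vol(L)}\int_0^\infty\vol(\pi^*L-xE)\,dx,\\
T_L(E)&:=\sup\{x\mid\vol(\pi^*L-xE)>0\}.
\end{align*}
\item Let $\rho(L)$ be the supremum of the numbers $\rho\geq0$ such that
$L^{\dim V}\cdot V\geq\rho^{\dim V}$ for all positive-dimensional subvarieties
$V$ through a very general point.
\end{enumerate}
\end{definition}

The number $\rho(L)$ is homogeneous in $L$ and invariant under birational
pull-back. It is at least $1$ if $L$ is Cartier, and it is at least the
Seshadri constant of $L$ at a very general point \cite[\S 5.1]{Laz}.

\begin{theorem}\label{valuative_theorem}
Let $L$ be a nef and big $\Q$-divisor on an $n$-dimensional projective manifold
$Y$, and let $E\subset Y$ be a smooth prime divisor. Then
\[
\rho\,(K_Y+E)+(n+1)\bigl(L-S_L(E)E\bigr)
\]
is pseudo-effective for every $0\leq\rho\leq\rho(L)$.
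\end{theorem}

Now let $X$ be an $n$-dimensional $\Q$-Fano variety. Write $A(E)$ for the log
discrepancy of a prime divisor $E$ over $X$, and $S(E)$, $T(E)$ for the
invariants of $-K_X$. Then $\alpha(X)=\inf_EA(E)/T(E)$ and
$\delta(X)=\inf_EA(E)/S(E)$ by \cite{BJ}. Fujita's inequality
$S(E)\leq nT(E)/(n+1)$ (see \cite{FO, Fuj1, Fuj2}) gives
\begin{equation}\label{tian_equation}
\delta(X)\geq\frac{n+1}{n}\,\alpha(X).
\end{equation}
This is the algebraic counterpart of Tian's criterion \cite{Tia}. It does not
see the index of $X$, and for $\pr^n$ it gives only $\delta\geq 1/n$.

\begin{corollary}\label{fano_corollary}
Let $X$ be an $n$-dimensional $\Q$-Fano variety and let $0<r\leq\rho(-K_X)$.
For instance, $r$ may be any number with $-K_X\equiv rH$ for a Cartier divisor
$H$. Then every prime divisor $E$ over $X$ satisfies
\begin{equation}\label{fano_equation}
(n+1)S(E)\leq rA(E)+(n+1-r)T(E).
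\end{equation}
Consequently,
\[
\delta(X)\geq\frac{(n+1)\alpha(X)}{r\alpha(X)+n+1-r}.
\]
\end{corollary}

This is stronger than \eqref{tian_equation} exactly when $\alpha(X)<1-1/r$.
That condition holds, for example, if $r\geq3$ and $|H|\neq\emptyset$. The
bound is an equality for $\pr^n$, and \eqref{fano_equation} is sharp for all
integers $2\leq r\leq n$ (Example \ref{cone_example}). If $X$ is smooth, its
greatest Ricci lower bound equals $\min\{1,\delta(X)\}$ by \cite{BBJ, CRZ}, so
this invariant is bounded as well.

Codogni and Patakfalvi \cite{CoP} proved that the CM degree
$-(-K_{X/B})^{n+1}$ of a family of K-semistable Fano varieties is nonnegative.
The next corollary needs no stability assumption.

\begin{corollary}\label{CM_corollary}
Let $f\colon X\to B$ be a surjective morphism with connected fibers from a
normal projective variety of dimension $n+1$ to a smooth curve. Assume that
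$-K_{X/B}$ is $\Q$-Cartier and $f$-ample, and that $-K_F\equiv rH$ with $H$
Cartier on a general fiber $F$. Then
\[
(n+1-r)(-K_{X/B})-\frac{(-K_{X/B})^{n+1}}{(-K_F)^n}\,F
\]
is pseudo-effective.
\end{corollary}

\begin{remark}\label{scope_remark}
The question above is a natural one, but we have not seen it posed in print.
We answer it over a curve only, and we do not classify the extremal families.
Corollary \ref{fano_corollary} limits how unstable a Fano variety can be; it
does not produce new K-stable varieties.
\end{remark}

To prove Theorem \ref{mainthm} we test the divisor against a movable curve
class. The positive part of the Harder--Narasimhan filtration of $T_{X/B}$ is a
flag of foliations, and their leaves are algebraic by Campana and P\u{a}un
\cite{CP} (\S\ref{slope_section}). We bound $\deg f_*\sO_X(kL)$ by a
determinant of jets along the leaves (\S\ref{leaf_section}). Such determinants
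are familiar from the slope method of Bost \cite{Bos}; see \cite[\S 4]{DS} for
a recent use with one point and ordinary jets. The difficulty here is that
$T_{X/B}$ may also have quotients of negative slope, and derivatives in those
directions would spoil the estimate. We avoid them by using many general leaves
in place of a thickening of one leaf. The mean vanishing order along the leaves
is then bounded below by the Brunn--Minkowski inequality. This step is a
discrete version of the comparison with a cone in
\cite[Proposition 3.2]{Fuj1}. The proofs are completed in
\S\ref{proof_section}.

All varieties are over $\C$, and $\N$ contains $0$. For $a\in\R_{\geq0}^r$ we
write $|a|:=a_1+\dots+a_r$. We refer to \cite{Laz} for volumes and
pseudo-effectivity.

\section{Slopes and foliations}\label{slope_section}

In this section and the next, $f\colon X\to B$ is a family of relative
dimension $n$. A class $\gamma\in N_1(X)_\R$ is \emph{movable} if it is
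nonnegative on all effective divisors. A divisor is pseudo-effective if and
only if it is nonnegative on all rational movable classes $\gamma$ with
$F\cdot\gamma=1$, because the rays through such classes are dense in the
movable cone. We fix one such $\gamma$.

The slope of a nonzero torsion-free sheaf $\sH$ on $X$ is
$c_1(\sH)\cdot\gamma/\rk\sH$. Harder--Narasimhan filtrations exist for this
slope \cite{GKP}. We denote their extreme slopes by $\mu_{\max}$ and
$\mu_{\min}$, and use the same symbols for bundles on $B$.

\begin{theorem}\label{known_theorem}
\begin{enumerate}
\item\label{known1} \textup{(\cite[Theorem 4.2]{GKP})} The reflexive tensor
product of two semistable torsion-free sheaves on $X$ is semistable. The same
then holds for reflexive symmetric and exterior powers.
\item\label{known2} \textup{(\cite[Theorem 1.1]{CP})} A foliation
$\sF\subset T_X$ with $\mu_{\min}(\sF)>0$ is algebraically integrable.
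\end{enumerate}
\end{theorem}

Let $T_{X/B}$ be the kernel of $T_X\to f^*T_B$. It is a saturated subsheaf of
$T_X$, closed under the Lie bracket, and $c_1(T_{X/B})+K_{X/B}$ is effective.
Let
\[
0=\sF_0\subset\sF_1\subset\dots\subset\sF_m\subset T_{X/B}
\]
be the terms of its Harder--Narasimhan filtration whose quotients
$\sQ_j:=\sF_j/\sF_{j-1}$ have positive slopes $\mu_1>\dots>\mu_m>0$. We allow
$m=0$. Put $r_j:=\rk\sF_j$ and $\mu_{m+1}:=0$. Then
\begin{equation}\label{degree_equation}
-K_{X/B}\cdot\gamma\leq c_1(T_{X/B})\cdot\gamma\leq c_1(\sF_m)\cdot\gamma
=\sum_{j=1}^m(\mu_j-\mu_{j+1})r_j.
\end{equation}

\begin{lemma}\label{flag_lemma}
Each $\sF_j$ is a foliation. There is a transcendence basis
$z_1,\dots,z_{n+1}$ of $\C(X)$ such that, generically, $\sF_j$ is the common
kernel of the $dz_i$ with $i>r_j$, for every $j$.
\end{lemma}

\begin{proof}
Let $j\geq1$. The bracket induces an $\sO_X$-linear map
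$\bigwedge^2\sF_j\to T_{X/B}/\sF_j$. Modulo torsion, all slopes of the source
are at least $2\mu_j$, and all slopes of the target are less than $\mu_j$. So
the map vanishes and $\sF_j$ is a foliation. By Theorem
\ref{known_theorem}~\eqref{known2}, its field of rational first integrals has
transcendence degree $n+1-r_j$. These fields are nested, and we choose a
transcendence basis adapted to them.
\end{proof}

\begin{lemma}\label{push_lemma}
If $\sH$ is a torsion-free sheaf on $X$ with $f_*\sH\neq0$, then
$\mu_{\max}(f_*\sH)\leq\mu_{\max}(\sH)$.
\end{lemma}

\begin{proof}
Let $V\subset f_*\sH$ be a nonzero semistable subbundle of slope $\mu$. Let
$\sH'$ be the image of $f^*V\to\sH$, and let $q\geq1$ be its rank. The bundle
$\Sym^l\bigwedge^qV$ is semistable of slope $lq\mu$. It is therefore globally
generated after twisting by a line bundle of degree
$2g(B)-\lfloor lq\mu\rfloor$. Its pull-back maps nontrivially to
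$(\det\sH')^{\otimes l}$. Letting $l\to\infty$, we see that
$c_1(\sH')-q\mu F$ is pseudo-effective. Hence $\sH'$ has slope at least $\mu$.
\end{proof}

\section{Vanishing orders along leaves}\label{leaf_section}

Let $L$ be a Cartier divisor on $X$ that is big on a very general fiber. Put
$E_k:=f_*\sO_X(kL)$ and $N_k:=\rk E_k$. Then $N_k/k^n$ has a positive limit.
For a subvariety $V\subset F$ of dimension $e>0$, the \emph{restricted volume}
\cite{ELMNP} is
\[
\vol_{F|V}(L):=\limsup_{l\to\infty}\frac{e!}{l^e}
\dim\operatorname{Im}\bigl(H^0(F,lL)\to H^0(V,lL)\bigr).
\]
We fix a number $\rho\geq0$ with the following property.
\begin{enumerate}
\item[$(*)$] If $V$ is a positive-dimensional subvariety of a fiber $F$ and
passes through a very general point of $X$, then
$\vol_{F|V}(L)\geq\rho^{\dim V}$.
\end{enumerate}

Since $L$ is big on the generic fiber, the functions of Lemma \ref{flag_lemma}
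can be written as $z_i=s_i/s_0$, where the $s_i$ are sections of one multiple
$l_1L$ on the generic fiber. Choose a countable algebraically closed field
$\Bbbk\subset\C$ over which $f$, $L$, the $\sF_j$, the $s_i$ and the exceptional
subsets in $(*)$ are defined. Choose $x_1\in X$ generic over $\Bbbk$, and from
now on let $F$ be the fiber through $x_1$. For $t\geq2$, choose $x_t\in F$
generic over $\Bbbk(x_1,\dots,x_{t-1})$.

Let $\Lambda_t$ be the germ at $x_t$ of the leaf of $\sF_m$. The functions
$z_i-z_i(x_t)$ with $i\leq r_m$ are coordinates on $\Lambda_t$. The leaf of
$\sF_j$ through $x_t$ is cut out by those with $i>r_j$. The \emph{type} of
$a\in\N^{r_m}$ is
\[
\tau(a):=(\tau_1(a),\dots,\tau_m(a)),\qquad
\tau_j(a):=\sum_{r_{j-1}<i\leq r_j}a_i.
\]
We order types lexicographically, with the last entry the most significant. We
order $\N^{r_m}$ by type, and lexicographically within a type. This is a
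well-ordering compatible with addition. For a section $s$ with
$s|_{\Lambda_t}\neq0$, let $\nu_t(s)$ be the least exponent in the Taylor
expansion of $s|_{\Lambda_t}$. Then $\nu_t(ss')=\nu_t(s)+\nu_t(s')$.

\begin{definition}
For $k\geq0$ and $t\geq1$, put
\begin{align*}
W_{k,t}&:=\{s\in H^0(F,kL)\mid s|_{\Lambda_1}=0,\dots,s|_{\Lambda_{t-1}}=0\},\\
M_{k,t}&:=\{\nu_t(s)\mid s\in W_{k,t}\setminus W_{k,t+1}\}\subset\N^{r_m}.
\end{align*}
\end{definition}

We have $\#M_{k,t}=\dim W_{k,t}/W_{k,t+1}$. If $W_{k,t}\neq0$, then some element
of it is nonzero at $x_t$, by genericity. Hence $W_{k,t}=0$ for $t>N_k$, and
\begin{equation}\label{count_equation}
\sum_t\#M_{k,t}=N_k.
\end{equation}

We bound the sum of the exponents in the sets $M_{k,t}$, first from above and
then from below.

\begin{proposition}\label{upper_proposition}
For every $k$ with $N_k>0$,
\[
\deg E_k\leq kN_k(L\cdot\gamma)-\sum_t\sum_{a\in M_{k,t}}\sum_{j=1}^m\mu_j\tau_j(a).
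\]
\end{proposition}

\begin{proof}
Write $N:=N_k$, and choose $R$ with $|a|\leq R$ for all $t$ and all
$a\in M_{k,t}$. Let $X^\circ\subset X$ be the open set where all $\sF_j$ are
subbundles of $T_X$. Its complement has codimension at least two. Let $J$ be
the vector bundle on $X^\circ$ of $R$-jets of sections of $kL$ along the leaves
of $\sF_m$.

For a type $\tau$, let $J^{\geq\tau}\subset J$ consist of the jets whose
monomials all have type at least $\tau$. Here we may use any coordinates
adapted to the flag of leaves through the point. Indeed, a change of adapted
coordinates acts linearly on each block of variables, up to terms of higher
type. If $\xi_1,\dots,\xi_{r_m}$ is a local frame of $\sF_m$ adapted to the
flag, then $J^{\geq\tau}$ is cut out by the operators
$\xi_1^{a_1}\cdots\xi_{r_m}^{a_{r_m}}$ with $|a|\leq R$ and $\tau(a)<\tau$. So
we obtain a filtration of $J$ by algebraic subbundles, with graded pieces
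\[
\gr^\tau J=\sO(kL)\otimes\bigotimes_{j=1}^m\Sym^{\tau_j}\sQ_j^*
\qquad(|\tau|\leq R).
\]

Let $g\colon Z\to B$ be the $N$-fold fiber product of $X^\circ$ over $B$, with
projections $p_1,\dots,p_N$. It is flat over $B$ with geometrically integral
generic fiber, so it is integral. Filter $\sJ:=\bigoplus_tp_t^*J$ by
\[
\sJ^{\geq(t,\tau)}:=p_t^*J^{\geq\tau}\oplus\bigoplus_{t'>t}p_{t'}^*J.
\]
Vector fields in $\sF_m$ annihilate functions on $B$. Taking jets therefore
defines an $\sO_Z$-linear map $\phi\colon g^*E_k\to\sJ$.

Consider $\phi$ at the point $(x_1,\dots,x_N)$. By the choice of $R$, it is
injective there, and the induced filtration on $H^0(F,kL)$ has graded pieces of
dimensions
\[
N_{t,\tau}:=\#\{a\in M_{k,t}\mid\tau(a)=\tau\}.
\]
This point is generic over $\Bbbk$, so the same holds on a dense open subset of
$Z$.

Let $\sS\subset\bigwedge^N\sJ$ be the image of
$\bigotimes_{t,\tau}\bigwedge^{N_{t,\tau}}\sJ^{\geq(t,\tau)}$. Splitting the
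filtration locally, one sees that $\sS$ is a subbundle and that it has a natural
quotient $\bigotimes_tp_t^*\sH_t$, where
\[
\sH_t:=\bigotimes_\tau{\bigwedge}^{N_{t,\tau}}\gr^\tau J.
\]
The map $\bigwedge^N\phi$ factors through $\sS$ on a dense open set, hence
everywhere. Its composite with the quotient map is nonzero at
$(x_1,\dots,x_N)$. We thus have a nonzero map
$g^*\det E_k\to\bigotimes_tp_t^*\sH_t$.

Extend each $\sH_t$ to a reflexive sheaf on $X$; this does not change its direct
image on $B$. Torsion-free modules on $B$ are flat, so the K\"unneth formula for
$H^0$ gives $g_*\bigotimes_tp_t^*\sH_t=\bigotimes_tf_*\sH_t$. Hence $\det E_k$
is a subsheaf of $\bigotimes_tf_*\sH_t$. On a curve $\mu_{\max}$ is additive
under tensor products, and Lemma \ref{push_lemma} yields
\[
\deg E_k\leq\sum_t\mu_{\max}(f_*\sH_t)\leq\sum_t\mu_{\max}(\sH_t).
\]
By Theorem \ref{known_theorem}~\eqref{known1}, the sheaf $\sH_t$ is semistable of
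slope
\[
\sum_\tau N_{t,\tau}\Bigl(k(L\cdot\gamma)-\sum_j\mu_j\tau_j\Bigr).
\]
We conclude by \eqref{count_equation}.
\end{proof}

The lower bound rests on the following statement about lattice points.

\begin{lemma}\label{BM_lemma}
Let $e\geq1$ and $c>0$. Let $A,M_0,M_1,\dots,M_h$ be finite subsets of $\N^e$
with $e!\,\#A\geq c^e$ and $M_i+A+\{0,1\}^e\subset M_{i-1}$ for $1\leq i\leq h$.
Then
\[
\sum_{a\in M_0}\Bigl(|a|+\frac e2\Bigr)\geq ec\sum_{i=1}^h\#M_i.
\]
\end{lemma}

\begin{proof}
For a finite set $M\subset\N^e$, the set $\tilde M:=M+[0,1]^e$ has volume
$\#M$. By assumption, $\tilde M_i+\tilde A\subset\tilde M_{i-1}$. Put
$u_i:=(e!\,\#M_i)^{1/e}$. If $M_i\neq\emptyset$, the Brunn--Minkowski inequality
gives $u_{i-1}\geq u_i+c$. Hence $u_i\leq\max\{u_0-ic,0\}$, and
\[
c\sum_{i=1}^h\#M_i\leq\int_0^{u_0}\frac{x^e}{e!}\,dx=\frac{u_0^{e+1}}{(e+1)!}.
\]
The simplex $\{x\in\R_{\geq0}^e\mid|x|\leq u_0\}$ has the same volume as
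$\tilde M_0$, and it minimizes the integral of $|x|$ among subsets of
$\R_{\geq0}^e$ of that volume. Therefore
\[
\sum_{a\in M_0}\Bigl(|a|+\frac e2\Bigr)=\int_{\tilde M_0}|x|\,dx
\geq\frac{e\,u_0^{e+1}}{(e+1)!}.\qedhere
\]
\end{proof}

\begin{proposition}\label{lower_proposition}
For $1\leq j\leq m$,
\[
\liminf_{k\to\infty}\frac{1}{kN_k}\sum_t\sum_{a\in M_{k,t}}(a_1+\dots+a_{r_j})
\geq\frac{\rho\,r_j}{n+1}.
\]
\end{proposition}

\begin{proof}
We may assume $\rho>0$. Fix $0<\rho'<\rho$, put $e:=r_j$, and regard $\N^e$ as
the subset $\N^e\times\{0\}$ of $\N^{r_m}$. Let $V_t\subset F$ be the Zariski
closure of the leaf of $\sF_j$ through $x_t$. It has dimension $e$ by Lemma
\ref{flag_lemma}. Set
\[
A_{l,t}:=\{\nu_t(s)\mid s\in H^0(F,lL),\ s|_{V_t}\neq0\}.
\]
The elements of $\N^e$ precede all other exponents in our order. So
$A_{l,t}\subset\N^e$, and $\#A_{l,t}$ is the rank of the restriction of
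$H^0(F,lL)$ to $V_t$. This number does not depend on $t$, because each $x_t$ is
a generic point of $X$ over $\Bbbk$.

The sections $s_0$ and $s_i-z_i(x_t)s_0$, for $i\leq e$, show that $A_{l_1,t}$
contains $0$ and the standard basis vectors. Hence $\{0,1\}^e\subset A_{l_0,t}$
for $l_0:=el_1$. By $(*)$, there is an $l$ such that
$e!\,\#A_{l,t}\geq(\rho'p)^e$, where $p:=l+l_0$. Since $\bigoplus_kW_{k,t}$ is
an ideal of the section ring of $L|_F$, we have
\[
M_{k,t}+A_{l,t}+\{0,1\}^e\subset M_{k+p,t}\qquad\text{for all $k$ and $t$.}
\]

Fix $k$, $t$ and $a''\in\N^{r_m-e}$. Apply Lemma \ref{BM_lemma}, with
$c=\rho'p$, to the sets
\[
M_i:=\{a'\in\N^e\mid(a',a'')\in M_{k-ip,t}\}\qquad(0\leq i\leq k/p).
\]
Summing over $t$ and $a''$ and using \eqref{count_equation}, we get
\[
\sum_t\sum_{a\in M_{k,t}}(a_1+\dots+a_e)+\frac e2N_k
\geq e\rho'p\sum_{1\leq i\leq k/p}N_{k-ip}.
\]
As $N_k/k^n$ has a positive limit, $p\sum_iN_{k-ip}$ is asymptotic to
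$kN_k/(n+1)$. It remains to let $\rho'$ tend to $\rho$.
\end{proof}

\section{Pseudo-effectivity of adjoint divisors}\label{proof_section}

All the results of \S\ref{intro_section} follow from the next theorem, in which
$L$ need not be relatively nef.

\begin{theorem}\label{general_theorem}
Let $f\colon X\to B$ be a family of relative dimension $n$. Let $L$ be a Cartier
divisor that is big on a very general fiber, and let $\rho\geq0$ satisfy $(*)$.
If $\mu$ is a real number with
\[
\mu\leq\limsup_{k\to\infty}\frac{\deg f_*\sO_X(kL)}{k\,\rk f_*\sO_X(kL)},
\]
then $\rho K_{X/B}+(n+1)(L-\mu F)$ is pseudo-effective.
\end{theorem}

\begin{proof}
Let $\gamma$ be a rational movable class with $F\cdot\gamma=1$, and keep the
notation of \S\ref{slope_section} and \S\ref{leaf_section}. For
$a\in\N^{r_m}$ we have
\[
\sum_{j=1}^m\mu_j\tau_j(a)=\sum_{j=1}^m(\mu_j-\mu_{j+1})(a_1+\dots+a_{r_j}),
\]
and the coefficients $\mu_j-\mu_{j+1}$ are positive. Divide the inequality of
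Proposition \ref{upper_proposition} by $kN_k$ and let $k\to\infty$. Proposition
\ref{lower_proposition} and \eqref{degree_equation} give
\[
\mu\leq L\cdot\gamma-\frac{\rho}{n+1}\sum_{j=1}^m(\mu_j-\mu_{j+1})r_j
\leq L\cdot\gamma+\frac{\rho}{n+1}K_{X/B}\cdot\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take an ample Cartier divisor $A$ on $X$ and put $L_q:=qL+A$ for an integer
$q\geq1$. This divisor is $f$-ample. By Serre vanishing and Riemann--Roch, the
upper limit in Theorem \ref{general_theorem} for $L_q$ equals $h(L_q)$.

Let $V$ be a subvariety of a fiber, of dimension $e>0$, through a very general
point of $X$. Since $L$ is nef and big on the generic fiber, Kodaira's lemma
shows that $L|_V$ is big. So $L^e\cdot V$ is a positive integer, and
\[
\vol_{F|V}(L_q)=L_q^e\cdot V\geq q^e.
\]
Thus $(*)$ holds for $L_q$ with $\rho=q$, and
$qK_{X/B}+(n+1)(L_q-h(L_q)F)$ is pseudo-effective. Divide by $q$ and let
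$q\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{section_corollary}]
The normal bundle $N_C$ of a general member $C$ is generically generated by
global sections. It then contains a trivial bundle of rank $n$ with torsion
quotient, so $h^0(N_C)\leq n+\deg N_C$. The class of $C$ is movable and
$\deg N_C=-K_{X/B}\cdot C$. Now intersect $C$ with the divisor of Theorem
\ref{mainthm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CM_corollary}]
Let $\pi\colon X'\to X$ be a resolution, and choose $q>0$ with $qK_{X/B}$
Cartier. Put $L:=-q\pi^*K_{X/B}$. Its sections can be computed on $X$, where
$-qK_{X/B}$ is $f$-ample. So $(*)$ holds with $\rho=qr$, and the upper limit in
Theorem \ref{general_theorem} is
\[
\frac{q(-K_{X/B})^{n+1}}{(n+1)(-K_F)^n}.
\]
Apply that theorem on $X'$, divide by $q$, and push forward to $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{valuative_theorem}]
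By scaling and continuity, we may assume that $L$ is Cartier, that $\rho$ is
rational, and that $\rho<\rho(L)$. Let $\sX$ be the blowup of $Y\times\pr^1$
along $E\times\{0\}$, with projections $p\colon\sX\to Y$ and
$f\colon\sX\to\pr^1$. The fiber over $0$ is $\sX_0=\tilde Y+\sE$, where $\sE$
is the exceptional divisor, and $K_{\sX/\pr^1}=p^*K_Y+\sE$. If $u$ is the
coordinate on $\pr^1$ and the $\sigma_\lambda$ are rational functions on $Y$,
then
\begin{equation}\label{gauss_equation}
\ord_\sE\Bigl(\sum_\lambda\sigma_\lambda u^{-\lambda}\Bigr)
=\min_\lambda\bigl(\ord_E\sigma_\lambda-\lambda\bigr).
\end{equation}

Put $\sL:=p^*L+c\tilde Y$ for an integer $c\geq T_L(E)$. Take a basis
$\{\sigma_i\}$ of $H^0(Y,kL)$ compatible with the filtration by $\ord_E$. By
\eqref{gauss_equation},
\[
f_*\sO_\sX(k\sL)\simeq\bigoplus_i\sO_{\pr^1}(\ord_E\sigma_i).
\]
This bundle has degree $\sum_{\lambda\geq1}h^0(Y,kL-\lambda E)$. By dominated
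convergence, the upper limit in Theorem \ref{general_theorem} equals $S_L(E)$.
The restricted volume of the nef divisor $L$ along a subvariety $V$ not
contained in its augmented base locus is $L^{\dim V}\cdot V$
\cite[Corollary 2.17]{ELMNP}. Hence $\sL$ satisfies $(*)$.

Let $\mu<S_L(E)$ and $\varepsilon>0$ be rational, and let $A$ be ample on $Y$.
Since $p^*A+\sX_0$ is big, Theorem \ref{general_theorem} shows that
\[
\rho K_{\sX/\pr^1}+(n+1)(\sL-\mu\sX_0)+\varepsilon(p^*A+\sX_0)
\]
is big. This divisor has the form $p^*D-b\sE+b'\tilde Y$ with $b'\in\Q$ and
\[
D:=\rho K_Y+(n+1)L+\varepsilon A,\qquad b:=(n+1)\mu-\rho-\varepsilon.
\]
So its $l$-th multiple has a nonzero section for some sufficiently divisible
$l$. Write this section as $\sum_\lambda\sigma_\lambda u^{-\lambda}$ with
$\sigma_\lambda\in H^0(Y,lD)$. Only indices $\lambda\geq0$ occur, because the
section is regular over $\infty$. By \eqref{gauss_equation}, each nonzero
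$\sigma_\lambda$ satisfies $\ord_E\sigma_\lambda\geq lb$. Thus $D-bE$ is
pseudo-effective. Let $\mu\to S_L(E)$ and $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fano_corollary}]
Take a resolution $\pi\colon Y\to X$ on which $E$ is a smooth divisor, and put
$L:=\pi^*(-K_X)$. We have $K_Y+E=-L+A(E)E+G$, where $G$ is $\pi$-exceptional and
does not have $E$ as a component. By Theorem \ref{valuative_theorem},
\[
(n+1-r)L-bE+rG,\qquad b:=(n+1)S(E)-rA(E),
\]
is pseudo-effective. Choosing for $E$ a divisor on $X$ of sufficiently large
degree would give no information, but the case $\rho=r$ of Theorem
\ref{general_theorem} for the product $Y\times\pr^1$ shows that
$rK_Y+(n+1)L$ is pseudo-effective. Pushing forward to $X$, we get $r\leq n+1$.
So \eqref{fano_equation} is clear if $b\leq0$.

Suppose that $b>0$, and let $\varepsilon>0$. Then
$(n+1-r+\varepsilon)L-bE+rG$ is big. Sections of its multiples descend to $X$
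and keep their order along $E$. Hence $b\leq(n+1-r+\varepsilon)T(E)$, which
proves \eqref{fano_equation}. The bound for $\delta(X)$ follows from
$T(E)\leq A(E)/\alpha(X)$.
\end{proof}

We end by showing that \eqref{fano_equation} is sharp.

\begin{example}\label{cone_example}
Let $2\leq r\leq n$ be integers. Take a Fano manifold $Z$ of dimension
$e:=n+1-r$ with $-K_Z$ very ample, and put
$Y:=\pr_Z(\sO^{\oplus(r-1)}\oplus\sO(-K_Z))$. The tautological divisor $H$ is
base point free and $-K_Y=rH$. It defines a crepant contraction $Y\to X$ onto a
cone over $Z$ with vertex $\pr^{r-2}$. Thus $X$ is a $\Q$-Fano variety whose
anticanonical divisor is $r$ times a Cartier divisor.

The exceptional divisor $E\simeq Z\times\pr^{r-2}$ has $A(E)=1$ and $T(E)=r$.
The graded piece of $H^0(Y,kH)$ of order $j$ along $E$ is
$H^0(Z,-jK_Z)\otimes\Sym^{k-j}\C^{r-1}$. Therefore
\[
S(E)=r\cdot\frac{\int_0^1x^{e+1}(1-x)^{r-2}\,dx}{\int_0^1x^e(1-x)^{r-2}\,dx}
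=\frac{r(n+2-r)}{n+1},
\]
and equality holds in \eqref{fano_equation}.
\end{example}

\begin{thebibliography}{ELMNP}

\bibitem[BBJ]{BBJ} R. Berman, S. Boucksom and M. Jonsson, \emph{A variational
approach to the Yau--Tian--Donaldson conjecture}, J. Amer. Math. Soc.
\textbf{34} (2021).

\bibitem[BJ]{BJ} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and
K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[Bos]{Bos} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations
over number fields}, Publ. Math. IH\'ES \textbf{93} (2001).

\bibitem[BP]{BP} B. Berndtsson and M. P\u{a}un, \emph{Bergman kernels and the
pseudoeffectivity of relative canonical bundles}, Duke Math. J. \textbf{145}
(2008).

\bibitem[CoP]{CoP} G. Codogni and Zs. Patakfalvi, \emph{Positivity of the CM
line bundle for families of K-stable klt Fano varieties}, Invent. Math.
\textbf{223} (2021).

\bibitem[CP]{CP} F. Campana and M. P\u{a}un, \emph{Foliations with positive
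slopes and birational stability of orbifold cotangent bundles}, Publ. Math.
IH\'ES \textbf{129} (2019).

\bibitem[CRZ]{CRZ} I. Cheltsov, Y. Rubinstein and K. Zhang, \emph{Basis log
canonical thresholds, local intersection estimates, and asymptotically log del
Pezzo surfaces}, Selecta Math. \textbf{25} (2019).

\bibitem[DS]{DS} V. Datar and H. Seshadri, \emph{Volume comparison and rigidity
for positive holomorphic sectional curvature}, arXiv:2608.15850.

\bibitem[ELMNP]{ELMNP} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye
and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J.
Math. \textbf{131} (2009).

\bibitem[FO]{FO} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano
varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem[Fuj1]{Fuj1} K. Fujita, \emph{K-stability of Fano manifolds with not
small alpha invariants}, J. Inst. Math. Jussieu \textbf{18} (2019).

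\bibitem[Fuj2]{Fuj2} K. Fujita, \emph{Uniform K-stability and plt blowups of log
Fano pairs}, Kyoto J. Math. \textbf{59} (2019).

\bibitem[FujT]{FujT} T. Fujita, \emph{On polarized manifolds whose adjoint
bundles are not semipositive}, Adv. Stud. Pure Math. \textbf{10} (1987).

\bibitem[GKP]{GKP} D. Greb, S. Kebekus and T. Peternell, \emph{Movable curves
and semistable sheaves}, Int. Math. Res. Not. (2016).

\bibitem[Gub]{Gub} W. Gubler, \emph{The Bogomolov conjecture for totally
degenerate abelian varieties}, Invent. Math. \textbf{169} (2007).

\bibitem[H\"or]{Hor} A. H\"oring, \emph{The sectional genus of quasi-polarised
varieties}, Arch. Math. \textbf{95} (2010).

\bibitem[Ion]{Ion} P. Ionescu, \emph{Generalized adjunction and applications},
Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986).

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex
projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973).

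\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II},
Springer, 2004.

\bibitem[Tia]{Tia} G. Tian, \emph{On K\"ahler--Einstein metrics on certain
K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987).

\bibitem[Vie]{Vie} E. Viehweg, \emph{Weak positivity and the additivity of the
Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1}
(1983).

\bibitem[Zha]{Zha} S. Zhang, \emph{Positive line bundles on arithmetic
varieties}, J. Amer. Math. Soc. \textbf{8} (1995).

\end{thebibliography}

\end{document}
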